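\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}

\title{An elementary derivation of the affinely invariant\\
distance covariance for normal populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dueck, Edelmann, Gneiting and Richards (\textit{Bernoulli} \textbf{20} (2014)
2305--2330) expressed the affinely invariant distance covariance between two
jointly normal random vectors as a series in their canonical correlations. Their
derivation integrates zonal polynomials over the orthogonal group. We give a
short proof of their theorem, in full generality, that needs only the gamma,
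Gaussian and beta integrals and the binomial series. The argument also reduces
the standard distance covariance of any normal population, whatever its
dimension, to an explicit double integral.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sz\'ekely, Rizzo and Bakirov \cite{SRB} and Sz\'ekely and Rizzo \cite{SR}
measure the dependence between two random vectors by a weighted distance between
their joint characteristic function and the product of the marginal ones. The
weight is singular at the origin, and this makes population values hard to
compute, even under normality.

To be precise, let $X\in\R^p$ and $Y\in\R^q$ have joint characteristic function
$f_{X,Y}$ and marginal characteristic functions $f_X$ and $f_Y$. We write
$|\cdot|$ for the Euclidean norm and a prime for the transpose. The
\emph{distance covariance} $\V(X,Y)\ge0$ is given by
\begin{equation}\label{eq:dcov}
\V^2(X,Y)=\frac{1}{c_pc_q}\int_{\R^{p+q}}
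\frac{|f_{X,Y}(s,t)-f_X(s)f_Y(t)|^2}{|s|^{p+1}\,|t|^{q+1}}\dd s\dd t,
\end{equation}
where
\begin{equation}\label{eq:cp}
c_m=\frac{\pi^{(m+1)/2}}{\Gamma((m+1)/2)},\qquad m=0,1,2,\ldots.
\end{equation}
If $X$ and $Y$ have nonsingular covariance matrices $\Sigma_X$ and $\Sigma_Y$,
their \emph{affinely invariant distance covariance} is
\[
\widetilde\V(X,Y)=\V\bigl(\Sigma_X^{-1/2}X,\Sigma_Y^{-1/2}Y\bigr).
\]
Dividing by $(\widetilde\V(X,X)\widetilde\V(Y,Y))^{1/2}$ gives the
\emph{affinely invariant distance correlation}.

Sz\'ekely \textit{et al.} \cite{SRB} evaluated \eqref{eq:dcov} for the bivariate
normal distribution. The main result of Dueck, Edelmann, Gneiting and Richards
\cite[Theorem~3.1]{DEGR} evaluates $\widetilde\V(X,Y)$ for normal vectors of any
dimensions. Its proof expands the integrand in a Taylor series, passes to polar
coordinates, and computes the resulting integrals over spheres from the theory
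of zonal polynomials. Dueck, Edelmann and Richards \cite{DER} later approached
the problem through multivariate Hermite polynomials and a generalized Mehler
formula. They obtained a different series, indexed by pairs of $p\times q$
integer matrices, from which they recovered the case of $p=q$ and equal
canonical correlations. We are not aware of a simpler derivation of the general
formula in the literature.

The proof given here rests on one observation. The constant $c_p$ is exactly
what is needed to write the singular weight as a mixture of Gaussian weights,
and against a Gaussian weight the numerator in \eqref{eq:dcov} integrates to a
combination of three determinants. The power series of these determinants then
yields the theorem.

The individual devices are known. Replacing a power of a quadratic form by a
gamma integral is standard in work on ratios of quadratic forms (see Bao and Kan
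\cite{BK}). The closest precedent known to us is the method of Berry
\cite{Berry}, used by Krishnapur, Kurlberg and Wigman \cite[Lemma~5.1]{KKW} to
approximate the expected product of the norms of two correlated Gaussian
vectors. A three-determinant formula for the Hilbert--Schmidt independence
criterion with Gaussian kernels is given by Kalinke and Szab\'o
\cite[Lemma~1]{KS}. Our contribution is to combine these ideas into an exact
evaluation of \eqref{eq:dcov}; no result of these papers is assumed.

Section~\ref{sec:affine} states and proves the theorem. In
Section~\ref{sec:standard} we apply the same argument to the standard distance
covariance, and in Section~\ref{sec:discussion} we compare it with the earlier
derivations.

\section{The affinely invariant distance covariance of jointly normal vectors}
\label{sec:affine}

We first recall the polynomials that occur in the statement. Let
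$(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$. For a symmetric $q\times q$ matrix
$\Lambda$ with eigenvalues $\lambda_1,\ldots,\lambda_q$, the \emph{zonal
polynomial} of the one-part partition $(k)$ is
\begin{equation}\label{eq:zonal}
C_{(k)}(\Lambda)=\frac{k!}{(1/2)_k}\sum_{i_1+\cdots+i_q=k}\ \prod_{j=1}^q
\frac{(1/2)_{i_j}\,\lambda_j^{i_j}}{i_j!},
\end{equation}
the sum being over nonnegative integers. This classical expression is the one
recorded in \cite[equation~(3.5)]{DEGR}, and it can serve as the definition.
Suppose that every $\lambda_j$ lies in $[0,1]$. Then $C_{(k)}(\Lambda)\ge0$, and
multiplying the binomial series of the $q$ factors $(1-z\lambda_j)^{-1/2}$ gives
the familiar generating function (cf.\ Hillier, Kan and Wang \cite{HKW})
\begin{equation}\label{eq:gf}
D(z):=\det(I_q-z\Lambda)^{-1/2}
=\sum_{k=0}^\infty\frac{(1/2)_k}{k!}\,C_{(k)}(\Lambda)\,z^k,
\qquad 0\le z<1.
\end{equation}

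\begin{theorem}[Dueck \textit{et al.} \cite{DEGR}]\label{th:main}
Let $(X,Y)\sim\mathcal N_{p+q}(\mu,\Sigma)$ with
\[
\Sigma=\begin{pmatrix}\Sigma_X&\Sigma_{XY}\\ \Sigma_{YX}&\Sigma_Y\end{pmatrix},
\]
where $\Sigma_X\in\R^{p\times p}$ and $\Sigma_Y\in\R^{q\times q}$ are positive
definite and $\Sigma$ itself may be singular. Put
$\Lambda=\Sigma_Y^{-1/2}\Sigma_{YX}\Sigma_X^{-1}\Sigma_{XY}\Sigma_Y^{-1/2}$. Then
\begin{equation}\label{eq:main}
\widetilde\V^2(X,Y)=4\pi\,\frac{c_{p-1}}{c_p}\,\frac{c_{q-1}}{c_q}
\sum_{k=1}^\infty\frac{2^{2k}-2}{k!\,2^{2k}}\,
\frac{(1/2)_k\,(-1/2)_k\,(-1/2)_k}{(p/2)_k\,(q/2)_k}\,C_{(k)}(\Lambda).
\end{equation}
\end{theorem}

\begin{proof}
The standardized vectors have identity covariance matrices and cross-covariance
matrix $L=\Sigma_X^{-1/2}\Sigma_{XY}\Sigma_Y^{-1/2}$. By the Cauchy--Schwarz
inequality for covariances, $|s'Lt|\le|s|\,|t|$, so the eigenvalues of
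$\Lambda=L'L$ lie in $[0,1]$. Inserting the normal characteristic functions in
\eqref{eq:dcov}, where the mean contributes only a factor of modulus one, we get
\begin{equation}\label{eq:start}
\widetilde\V^2(X,Y)=\int_{\R^{p+q}}\bigl(1-e^{-s'Lt}\bigr)^2\,
\frac{e^{-|s|^2}}{c_p|s|^{p+1}}\,\frac{e^{-|t|^2}}{c_q|t|^{q+1}}\dd s\dd t .
\end{equation}

By \eqref{eq:cp} and the gamma integral, for $s\ne0$,
\begin{equation}\label{eq:gamma}
\frac{e^{-|s|^2}}{c_p|s|^{p+1}}
=\pi^{-(p+1)/2}\int_1^\infty(u-1)^{(p-1)/2}\,e^{-u|s|^2}\dd u .
\end{equation}
Substitute this in \eqref{eq:start}, together with its analogue for $t$ with
variable of integration $v$. The integrand is nonnegative, so we may integrate
over $(s,t)$ first. For $u,v>1$ and $0\le r\le1$, completing the square in $s$
gives
\begin{align*}
\int_{\R^{p+q}}e^{-u|s|^2-v|t|^2-2rs'Lt}\dd s\dd t
&=\Bigl(\frac\pi u\Bigr)^{p/2}\int_{\R^q}e^{-t'(vI_q-r^2\Lambda/u)t}\dd t\\
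&=\Bigl(\frac\pi u\Bigr)^{p/2}\Bigl(\frac\pi v\Bigr)^{q/2}
D\Bigl(\frac{r^2}{uv}\Bigr).
\end{align*}
The three terms of $(1-e^{-s'Lt})^2=1-2e^{-s'Lt}+e^{-2s'Lt}$ correspond to
$r=0,\frac12,1$. Hence
\begin{equation}\label{eq:double}
\widetilde\V^2(X,Y)=\frac1\pi\int_1^\infty\!\!\int_1^\infty
\Bigl[1-2D\Bigl(\frac1{4uv}\Bigr)+D\Bigl(\frac1{uv}\Bigr)\Bigr]
\frac{(u-1)^{(p-1)/2}}{u^{p/2}}\,\frac{(v-1)^{(q-1)/2}}{v^{q/2}}\dd u\dd v .
\end{equation}

By \eqref{eq:gf}, the expression in square brackets equals
\[
\sum_{k=1}^\infty\frac{2^{2k}-2}{k!\,2^{2k}}\,(1/2)_k\,C_{(k)}(\Lambda)\,
u^{-k}v^{-k}.
\]
Its terms are nonnegative, so it can be integrated term by term. For $k\ge1$ the
integral over $u$ is a beta integral in the variable $1/u$:
\begin{equation}\label{eq:beta}
\int_1^\infty\frac{(u-1)^{(p-1)/2}}{u^{k+p/2}}\dd u
=\frac{\Gamma(k-1/2)\,\Gamma((p+1)/2)}{\Gamma(k+p/2)}
=-2\pi\,\frac{c_{p-1}}{c_p}\,\frac{(-1/2)_k}{(p/2)_k},
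\end{equation}
because $\Gamma(k-1/2)=-2\sqrt\pi\,(-1/2)_k$ and
$\Gamma((p+1)/2)/\Gamma(p/2)=\sqrt\pi\,c_{p-1}/c_p$. The integral over $v$ is the
same with $q$ in place of $p$, and \eqref{eq:main} follows.
\end{proof}

We add two remarks. First, convergence of the series was not needed in the
proof, but it is easily checked. Taking $\Lambda=I_q$ in \eqref{eq:gf} shows
that $C_{(k)}(I_q)=(q/2)_k/(1/2)_k$, and
$0\le C_{(k)}(\Lambda)\le C_{(k)}(I_q)$ by \eqref{eq:zonal}. The $k$th term of
\eqref{eq:main} is therefore at most a constant times
$(-1/2)_k^2/(k!\,(p/2)_k)=O(k^{-2-p/2})$, uniformly in $\Lambda$.

Second, no substantial theory is concealed in \eqref{eq:zonal}. In the
group-theoretic construction (Gross and Richards \cite{GR}), $C_{(k)}(\Lambda)$
is the average of $(\phi'\Lambda\phi)^k$ over unit vectors $\phi$, scaled to
equal $1$ at $\Lambda=\diag(1,0,\ldots,0)$. The direction of
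$Z\sim\mathcal N_q(0,I_q)$ is uniform and independent of its length, so this
average is a constant multiple of $\E(\sum_j\lambda_jZ_j^2)^k$. The multinomial
theorem and the moments $\E Z_j^{2i}=2^i(1/2)_i$ then give \eqref{eq:zonal}.

Since $\Sigma$ may be singular, the theorem also supplies the denominator of the
distance correlation, just as in \cite[Corollary~3.3]{DEGR}. Write
${}_2F_1(a,b;c;z)=\sum_{k\ge0}(a)_k(b)_kz^k/((c)_k\,k!)$.

\begin{corollary}\label{cor:var}
If $X\in\R^p$ is normal with a nonsingular covariance matrix, then
\[
\widetilde\V^2(X,X)=4\pi\,\frac{c_{p-1}^2}{c_p^2}
\left(\frac{\Gamma(p/2)\,\Gamma(p/2+1)}{\Gamma((p+1)/2)^2}
-2\,{}_2F_1\Bigl(-\frac12,-\frac12;\frac p2;\frac14\Bigr)+1\right).
\]
\end{corollary}

\begin{proof}
For $Y=X$ we have $\Lambda=I_p$, and the sum in \eqref{eq:main} becomes
$F(1)-2F(1/4)+1$, where $F(z)={}_2F_1(-1/2,-1/2;p/2;z)$. To evaluate $F(1)$, use
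Gauss' formula
${}_2F_1(a,b;c;1)=\Gamma(c)\Gamma(c-a-b)/(\Gamma(c-a)\Gamma(c-b))$, which holds
for $c>\max(0,a+b)$.
\end{proof}

\section{The standard distance covariance of jointly normal vectors}
\label{sec:standard}

Dueck \textit{et al.} \cite[Section~6]{DEGR} mention that $\V(X,Y)$ also has a
series expansion under normality, but one that seems neither to simplify nor to
be easy to compute. The derivation of \eqref{eq:double} makes no essential use
of the standardization, and it gives the following alternative.

\begin{theorem}\label{th:standard}
Let $(X,Y)\sim\mathcal N_{p+q}(\mu,\Sigma)$, where $\Sigma$ is any positive
semidefinite matrix, partitioned as in Theorem~\ref{th:main}. For $u,v>0$ and
$0\le r\le1$, put
\[
M_r=\begin{pmatrix}uI_p+\Sigma_X&r\Sigma_{XY}\\
r\Sigma_{YX}&vI_q+\Sigma_Y\end{pmatrix},
\qquad \Delta_r=(\det M_r)^{-1/2}.
\]
Then
\[
\V^2(X,Y)=\frac1\pi\int_0^\infty\!\!\int_0^\infty
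\bigl(\Delta_0-2\Delta_{1/2}+\Delta_1\bigr)\,
u^{(p-1)/2}\,v^{(q-1)/2}\dd u\dd v .
\]
\end{theorem}

\begin{proof}
The numerator in \eqref{eq:dcov} is
$(1-e^{-s'\Sigma_{XY}t})^2\,e^{-s'\Sigma_Xs-t'\Sigma_Yt}$. Substitute
\[
\frac1{c_p|s|^{p+1}}=\pi^{-(p+1)/2}\int_0^\infty u^{(p-1)/2}e^{-u|s|^2}\dd u
\]
and its analogue for $t$. By nonnegativity we may integrate over $w=(s',t')'$
first, and the integrand in $w$ is
$e^{-w'M_0w}-2e^{-w'M_{1/2}w}+e^{-w'M_1w}$. Each matrix
\[
M_r=\diag(uI_p,vI_q)+(1-r)\diag(\Sigma_X,\Sigma_Y)+r\Sigma
\]
is positive definite, so $e^{-w'M_rw}$ has integral $\pi^{(p+q)/2}\Delta_r$.
Collecting the powers of $\pi$ gives the result.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our proof of Theorem~\ref{th:main} shares its starting point \eqref{eq:start}
with that of \cite{DEGR}. From there the original argument requires polar
coordinates, moments of the uniform distribution on a sphere, and an average
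over the orthogonal group. It evaluates that average by expanding a power of a
trace in the zonal polynomials of all partitions, applying their mean value
property, and using their vanishing on matrices of low rank. All of these steps
are replaced here by the mixture \eqref{eq:gamma} and one Gaussian integral. The
Hermite expansions and matrix-indexed sums of \cite{DER} are not needed either.
Both interchanges of limiting operations involve nonnegative quantities, so no
estimates are required, and canonical correlations equal to one need no separate
treatment.

The argument also accounts for each factor in \eqref{eq:main}. The factor
$(2^{2k}-2)/2^{2k}$ comes from the three terms of a square, the factor
$(1/2)_kC_{(k)}(\Lambda)/k!$ is a Taylor coefficient of a determinant, and the
dimensions enter through the two beta integrals \eqref{eq:beta}. Finally,
Theorem~\ref{th:standard} reduces the computation of the standard distance
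correlation of a normal population to two-dimensional quadrature. We have not
studied the numerical performance of that formula.

\end{document}
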